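\documentclass{lmcs}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\PSPACE}{\textup{\textsc{PSpace}}}
\newcommand{\EXPTIME}{\textup{\textsc{ExpTime}}}
\newcommand{\EXPSPACE}{\textup{\textsc{ExpSpace}}}

\begin{document}

\title[Bounded Branching VASS in Dimension One]{Reachability in Bounded Branching VASS of Dimension One is PSPACE-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Branching vector addition systems with states (BVASS) are counter machines whose runs are trees.
  When the counters are capped by a bound written in binary, reachability is \EXPTIME-complete from dimension two on, whereas in dimension one it has only been placed between \PSPACE{} and \EXPTIME.
  In this paper we show that it is \PSPACE-complete.
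  The upper bound still holds when the counter ranges over all integers and is subject to subtraction and to interval tests.
  Our proof adapts a rearrangement argument of Bizi\`ere, Leroux and Sutre.
  By trading subruns between incomparable nodes, we show that every reachable configuration has a run that can be explored while remembering only polynomially many distinct configurations.
  As an application, non-emptiness of timed-register pushdown automata, which was known to lie between \EXPTIME{} and 2-\EXPTIME, is \EXPSPACE-complete.
\end{abstract}

\maketitle

\section{Introduction}

\paragraph{Context}
A vector addition system with states (VASS) is a finite automaton that updates non-negative counters by adding constants.
A branching VASS (BVASS) may also add up the counters of two independent computations, so that its runs are trees.
The model arises in linear logic~\cite{GGS04} and in equational tree automata~\cite{VG05}, and its reachability problem was recently shown to be decidable~\cite{BLS26inv}.
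With a single counter and binary constants, the problem is \PSPACE-complete~\cite{FLLMS17}.

\smallskip
Applications to timed systems call for a counter that can be compared with constants from above as well as from below.
The basic model of this kind is the \emph{bounded} VASS, whose counters must stay below a bound given in binary.
In dimension one, its reachability problem is equivalent to that of two-clock timed automata~\cite{HOW12}, and Fearnley and Jurdzi\'nski proved it \PSPACE-complete~\cite{FJ15}.
For bounded BVASS, saturating the set of reachable configurations takes exponential time.
Mazowiecki and Pilipczuk proved a matching lower bound in dimension two, and left open whether dimension one is \PSPACE-complete or \EXPTIME-complete~\cite{MP19}.

\smallskip
The same gap appears in the work of Clemente, Lasota, Lazi\'c and Mazowiecki on \emph{timed-register pushdown automata}~\cite{CLLM17,CLLM19}.
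These automata, introduced in~\cite{CL15}, subsume pushdown timed automata~\cite{BER94} and dense-timed pushdown automata~\cite{AAS12}.
Their non-emptiness problem is \EXPTIME-hard.
It was placed in 2-\EXPTIME{} through an exponential reduction to systems of equations over sets of integers, and to one-dimensional BVASS with subtraction, both of which were solved in \EXPTIME.
To our knowledge, none of these gaps has been closed since.

\paragraph{Contributions}
We consider one-dimensional BVASS over the integers with subtraction and interval tests, which we call \emph{guarded BVASS}.
We prove that every reachable configuration has a run that can be explored from the root, largest absolute value first, with only polynomially many distinct configurations waiting at any time.
This yields the following results.
\begin{itemize}
\item Reachability in bounded BVASS of dimension one is \PSPACE-complete. This answers the question of~\cite{MP19} and completes the classification of bounded BVASS by dimension.
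\item More generally, reachability in guarded BVASS is \PSPACE-complete. This covers the BVASS with subtraction and the systems of equations of~\cite{CLLM17}.
\item Non-emptiness of timed-register pushdown automata is \EXPSPACE-complete, which improves both bounds recalled above.
\end{itemize}

\paragraph{Related Work}
Our starting point is the proof by Bizi\`ere, Leroux and Sutre that BVASS reachability sets are sections of VASS~\cite{BLS26}.
They move a piece of computation between two incomparable nodes of a run, keeping its target and its size.
An extremal run admits no such move, and therefore has bounded branching complexity.
Their move is found by a well-quasi-order, which gives no effective bound, and it is justified by monotonicity, which fails once the counter is tested from above.
We keep the scheme and replace these two ingredients.
The move is found by a pigeonhole argument on subset sums, borrowed from the integer Carath\'eodory bound of Eisenbrand and Shmonin~\cite{ES06}.
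It is justified by being smaller than the distance to the nearest test.

Several auxiliary steps are known, and we reprove them in the form that we need.
An exponential bound on counter values, and the reduction from timed-register pushdown automata, are due to~\cite{CLLM17}.
Our proof of the former is a hill-cutting argument in the style of~\cite{VP75}, and it applies to every smallest run.
\PSPACE-hardness follows from~\cite{FJ15}, and reading a counter bit by bit with threshold tests is a standard device for bounded counters.
Finally, if arbitrary intersections are allowed, equations over sets of numbers become \EXPTIME-complete~\cite{JO11}, already over $\N$.

\section{Preliminaries}

\subsection{Generalities}

An \emph{interval} is a set of consecutive integers, possibly unbounded on either side, and $[a,b]$ denotes $\{x \in \Z \mid a \le x \le b\}$.
All integers in the input are written in binary.
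Trees are finite, rooted and ordered, and the \emph{size} $|\rho|$ of a tree $\rho$ is its number of nodes.
A node counts as its own ancestor and its own descendant.
Two nodes are \emph{incomparable} if neither is an ancestor of the other.
We will use the following folklore fact.

\begin{fact}\label{fact:zerosum}
  Any two sequences of $E \ge 1$ integers from $[1,E]$ have non-empty subsequences with the same sum.
\end{fact}
\begin{proof}
  Let $0 = A_0 < \cdots < A_E$ and $0 = B_0 < \cdots < B_E$ be the prefix sums, with $A_E \le B_E$ by symmetry.
  For $i \in [0,E]$, let $j(i)$ be least with $B_{j(i)} \ge A_i$.
  The $E+1$ numbers $B_{j(i)} - A_i$ lie in $[0,E-1]$, so two of them coincide, say for $i < i'$.
  Then $A_{i'} - A_i = B_{j(i')} - B_{j(i)}$.
\end{proof}

\subsection{Guarded BVASS}

A \emph{guarded BVASS} $\BB$ consists of a finite set $Q$ of \emph{states}, an interval $I_q$ for each $q \in Q$, called its \emph{guard}, and a finite set of \emph{rules}
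\[ q \gets a + \varepsilon_1 p_1 + \cdots + \varepsilon_k p_k \]
where $k \in \{0,1,2\}$, $a \in \Z$, $\varepsilon_i \in \{+1,-1\}$ and $q, p_i \in Q$.
Rules with more summands can be split, using auxiliary states with guard $\Z$.
A \emph{configuration} $q(x)$ consists of a state $q$ and a \emph{value} $x \in I_q$.
The rule above \emph{derives} a configuration $q(x)$ from configurations $p_1(x_1),\ldots,p_k(x_k)$ if $x = a + \sum_i \varepsilon_i x_i$.
A \emph{run} is a tree in which every node carries a configuration, together with a rule deriving it from the configurations of the children.
The value at a node $u$ is written $\val(u)$.
The configuration at the root is the \emph{target} of the run, and it is then called \emph{reachable}.

\begin{quote}
\textsc{Reachability}\\
\textbf{Instance:} A guarded BVASS $\BB$ and a configuration $c$.\\
\textbf{Question:} Is $c$ reachable in $\BB$?
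\end{quote}

We say that $q$ \emph{reaches} $x$ if $q(x)$ is reachable, and that $q$ is \emph{productive} if it reaches some value.
Productivity of $q$ reduces to reachability of $r(0)$, for a fresh state $r$ with guard $\Z$ and rules $r \gets q$, $r \gets 1 + r$ and $r \gets -1 + r$.

\begin{exa}\label{ex:models}
  A \emph{bounded BVASS of dimension one}~\cite{MP19} is a guarded BVASS in which all signs $\varepsilon_i$ are positive and all guards are the same interval $[0,B]$.
  Taking $\N$ for all guards, with arbitrary signs, gives the one-dimensional \emph{BVASS with subtraction} of~\cite{CLLM17}.
  A \emph{system of equations} over sets of integers, built from singletons, $\cup$, $+$ and intersections with $\N$ and $-\N$, is also a guarded BVASS, with one state per subexpression.
  Its least solution maps each variable to the set of values that it reaches.
\end{exa}

A guarded BVASS is \emph{normal} if all signs are positive and every guard is $\N$, $-\N$ or $\Z$.

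\begin{lem}\label{lem:normal}
  A guarded BVASS can be made normal in polynomial time, without changing the values reached by its original states.
\end{lem}
\begin{proof}
  Write $q^{+1}$ for $q$, and add a mirror state $q^{-1}$ with guard $-I_q$.
  Replace each rule $q \gets a + \sum_i \varepsilon_i p_i$ by the two rules $q^{\sigma} \gets \sigma a + \sum_i p_i^{\sigma\varepsilon_i}$, for $\sigma = \pm 1$.
  By induction on runs, $q^\sigma$ reaches $\sigma x$ if and only if $q$ reached $x$.

  Next, consider a state $q$ with guard $[\ell,h]$.
  Add a state $q'$ with guard $\N$ and a state $q''$ with guard $-\N$.
  Redirect the rules for $q$ to $q'$, subtracting $\ell$ from their constants.
  Add the rules $q'' \gets (\ell - h) + q'$ and $q \gets h + q''$, and give $q$ the guard $\Z$.
  If an endpoint is infinite, the corresponding step is omitted.
\end{proof}

In a normal BVASS, all tests are against zero.
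The next observation is our substitute for monotonicity.

\begin{fact}\label{fact:slack}
  In a normal BVASS, if $q(x)$ is a configuration and $\delta \in \Z$ satisfies $|\delta| \le |x|$, then $q(x+\delta)$ is a configuration.
\end{fact}

\section{A well-order on runs}\label{sec:order}

In this section and the next, we fix a normal BVASS with $n$ states and a reachable configuration $c$.
We let $M \ge 1$ be an integer bounding the absolute values of the constants in the rules and of the value of $c$.

The \emph{code} of a run is the list of its rules in preorder.
A run is determined by its code, and no code is a proper prefix of another, since each rule determines its number of children.
Fix a linear order on rules, and compare runs first by size and then lexicographically by code.
This is a well-order.
The least run with target $c$ is called the \emph{canonical run}.

Our first task is to bound its values. Let
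\[ t \coloneqq 2n, \qquad K \coloneqq 3^{t+1}M, \qquad E \coloneqq 2tK, \qquad H \coloneqq 6E^3 . \]
Note that $\log H = O(n + \log M)$.

\begin{prop}\label{prop:values}
  In a run of minimal size with target $c$, every node $u$ satisfies $|\val(u)| < H$.
\end{prop}

Intuitively, a large value has to be produced below $u$ and consumed elsewhere, and we can cut out equal amounts on the two sides.
The following notion allows us to treat both sides at once.
A \emph{flow tree} is a tree with at most two children per node, in which each node $v$ has one of $t$ \emph{types} and an integer \emph{flow} $f(v)$, such that
\[ f(v) \le M + \sum_{v' \text{ child of } v} f(v') . \]
A \emph{cycle} is a pair $(v,v')$ of nodes of the same type, with $v'$ a descendant of $v$ and $f(v) > f(v')$.
Its \emph{top} is $v$ and its \emph{effect} is $f(v) - f(v')$.
Its \emph{body} consists of the descendants of $v$ that are not descendants of $v'$.
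Given a family of cycles, the \emph{load} of a node $z$ is the total effect of the cycles whose top is a descendant of $z$.
The family is \emph{safe} if the bodies are pairwise disjoint and every node with positive load has a flow at least equal to its load.
Subfamilies of a safe family are safe.

\begin{lem}\label{lem:onecycle}
  If a node $z$ of a flow tree satisfies $f(z) > K$, then there is a cycle $(v,v')$ such that $v$ is a descendant of $z$, $0 < f(v') < f(v) \le K$, and all nodes on the path from $z$ to $v$ have flow at least $f(v)$.
\end{lem}
\begin{proof}
  A node with flow $x > 3M$ has a child with flow at least $(x-M)/2 \ge x/3$.
  Starting from $z$, move to such a child until the flow is at most $3M$.
  For $j \in [1,t+1]$, let $v_j$ be the first node on this path with flow at most $3^jM$.
  Its parent has flow greater than $3^jM$, so $f(v_j) > 3^{j-1}M$.
  Hence $v_{t+1},\ldots,v_1$ occur in this order, with positive and strictly decreasing flows.
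  Two of them have the same type, and they form the required cycle.
\end{proof}

\begin{lem}\label{lem:manycycles}
  If the root of a flow tree has flow at least $H$, then the tree has a safe family of $E$ cycles, each of effect at most $E$.
\end{lem}
\begin{proof}
  Call a node \emph{high} if all its ancestors, itself included, have flow at least $E^2$.
  Call a node an \emph{exit} if it is not high, its parent is high, and its flow exceeds $K$.
  Every high node has a child with flow at least $E^2/3 > K$.
  So the high nodes and the exits form a tree $U$ whose leaves are exactly the exits.
  A family of $E$ cycles of effect at most $E$ puts a load of at most $E^2$ on any node, so the condition on loads always holds at high nodes.

  Suppose first that there are at least $E$ exits.
  Apply Lemma~\ref{lem:onecycle} to $E$ of them.
  Since exits are pairwise incomparable, the bodies are disjoint.
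  A node with positive load that is not high lies on the path from an exit to the top $v$ of the cycle chosen for that exit.
  Its load is less than $f(v)$ and its flow is at least $f(v)$.
  So the family is safe.

  Next, define a \emph{chain} to be a path $z_0,\ldots,z_r$ of high nodes in which $z_{i+1}$ is the only child of $z_i$ in $U$, for each $i < r$.
  Any other child of $z_i$ has flow at most $K$, so $f(z_i) - f(z_{i+1}) \le M + K \le 2K$.
  Suppose that some chain satisfies $f(z_0) - f(z_r) \ge E^2$.
  Call $z_i$ a \emph{record} if $f(z_i) < f(z_j)$ for all $j < i$.
  The flows of consecutive records differ by at most $2K$, so there are at least $E^2/(2K) = tE$ records after $z_0$.
  Form $E$ groups of $t+1$ consecutive records, each group starting where the previous one ends.
  Every group contains two nodes of the same type, which form a cycle of effect at most $2tK = E$.
  These cycles have disjoint bodies and load only high nodes, so they form a safe family.

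  It remains to show that one of these two cases occurs.
  Assume not.
  We prove by induction that a node $z$ of $U$ with $\ell$ exits among its descendants satisfies $f(z) \le 3E^2(2\ell-1)$.
  This holds for exits, whose flow is less than $E^2$.
  If $z$ is high, let $z'$ be the last node of the longest chain starting at $z$, so that $f(z) < E^2 + f(z')$.
  If $z'$ has one child in $U$, then this child is an exit, and $f(z) \le 2E^2 + 2K \le 3E^2$.
  If $z'$ has two children in $U$, then $f(z) \le E^2 + M + 3E^2(2\ell-2) \le 3E^2(2\ell-1)$.
  As there are fewer than $E$ exits, the root has flow less than $6E^3 = H$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:values}]
  Suppose that a run $\rho$ with target $c$ has a node $u$ with $\sigma\val(u) \ge H$, where $\sigma = \pm 1$.
  We build two flow trees rooted at $u$, with types in $Q \times \{\downarrow,\uparrow\}$.
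  The first component of the type of a node is always its state.

  The \emph{inner} tree is the subrun at $u$.
  Its nodes $z$ are marked $\downarrow$ and have flow $\sigma\val(z)$.

  The \emph{outer} tree is the rest of $\rho$, seen from $u$.
  The ancestors $z$ of $u$ in $\rho$ are marked $\uparrow$ and have flow $\sigma\val(z)$.
  The children of such a node in the outer tree are its parent and its sibling in $\rho$, when they exist.
  The nodes $z$ incomparable with $u$ in $\rho$ keep their children, are marked $\downarrow$, and have flow $-\sigma\val(z)$.
  The flow inequality follows from the equations of the rules, except at the root of $\rho$.
  That node is a leaf of the outer tree, and its flow is at most $M$ by the choice of $M$.

  Apply Lemma~\ref{lem:manycycles} to both trees.
  By Fact~\ref{fact:zerosum}, the two families have non-empty subfamilies with the same total effect $D$.
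  In each tree, cut out the selected cycles: delete the body of each $(v,v')$, put $v'$ in the place of $v$, and decrease the flow of each remaining node by its load.

  Let us read the result in terms of $\rho$.
  The two ends of a cycle have the same type, so they are comparable in $\rho$ and carry the same state.
  Cutting the cycle replaces the subrun at the upper end by the subrun at the lower end.
  Since bodies are disjoint, flow minus load is the same at the two ends of a cycle, so the equations of all remaining rules are satisfied.
  This includes the junction between the two trees, where the flow has decreased by $D$ on both sides.
  All guards are satisfied, by safety and Fact~\ref{fact:slack}.
  The root of $\rho$ lies in no body and has load zero.
  We have thus obtained a strictly smaller run with target $c$.
\end{proof}

\section{Making subruns look alike}\label{sec:exchange}

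We now come to the main argument.
Suppose that four incomparable nodes with the same state have values $1001$, $1002$, $1003$ and $1004$.
We may overwrite the subruns for $1001$ and $1004$ with copies of those for $1002$ and $1003$, or the other way round.
Neither operation affects the common ancestors of the four nodes, and the nodes in between change only slightly.
If these nodes are far from zero, both operations produce runs, and one of the two runs precedes the original one.
So this situation does not arise in the canonical run.

Let $m$ be the least positive integer such that $2^m > (m+1)(2mH+1)$.
Note that $m = O(\log H)$.

\begin{lem}\label{lem:exchange}
  Let $w$ be a node of the canonical run, let $s \ge 1$, and let $u_1,\ldots,u_m$ be pairwise incomparable proper descendants of $w$ that carry the same state.
  Assume that
  \begin{enumerate}
  \item $|\val(u_i) - \val(u_j)| \le s/m$ for all $i,j$, and
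  \item $|\val(z)| \ge s$ for every node $z$ strictly between $w$ and some $u_i$.
  \end{enumerate}
  Then two of the nodes $u_i$ have the same value.
\end{lem}
\begin{proof}
  Let $\rho$ be the canonical run, and suppose that the $m$ values are distinct.
  Map each subset of $\{u_1,\ldots,u_m\}$ to its cardinality and the sum of its values.
  By Proposition~\ref{prop:values}, there are at most $(m+1)(2mH+1) < 2^m$ images, so two distinct subsets have the same image.
  Removing their intersection, we get disjoint non-empty sets $A$ and $A'$ with the same cardinality and the same sum.
  Let $u$ and $u'$ be the first nodes of $A$ and $A'$ in preorder, and fix a bijection $\pi \colon A \to A'$ with $\pi(u) = u'$.

  Define $\rho_1$ from $\rho$ by replacing the subrun at each $v \in A$ with a copy of the subrun at $\pi(v)$.
  All other nodes keep their rules, and their values are recomputed.
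  The value of such a node $z$ changes by
  \[ \delta(z) = \sum_{v \in A,\ v \text{ descendant of } z} \bigl(\val(\pi(v)) - \val(v)\bigr). \]
  This is zero if $z$ is an ancestor of $w$, and also if $z$ has no descendant in $A$.
  Otherwise $z$ lies strictly between $w$ and some $u_i$, and the two assumptions give $|\delta(z)| \le s \le |\val(z)|$.
  By Fact~\ref{fact:slack}, $\rho_1$ is a run with target $c$.
  Symmetrically, replacing the subrun at each $v \in A'$ with a copy of the subrun at $\pi^{-1}(v)$ gives a run $\rho_2$ with target $c$.

  By construction $|\rho_1| + |\rho_2| = 2|\rho|$.
  Since $\rho$ has minimal size, the three runs have the same size.
  Let $\alpha$ and $\alpha'$ be the codes of the subruns of $\rho$ at $u$ and $u'$.
  They are distinct, because $\val(u) \ne \val(u')$, and neither is a prefix of the other.
  The codes of $\rho$ and $\rho_1$ agree up to the position of $u$, and continue with $\alpha$ and $\alpha'$ respectively.
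  The codes of $\rho$ and $\rho_2$ agree up to the position of $u'$, and continue with $\alpha'$ and $\alpha$ respectively.
  Hence one of $\rho_1$, $\rho_2$ precedes $\rho$, a contradiction.
\end{proof}

To benefit from this lemma, we explore the run in an order that guarantees its second assumption for all $s$ at once.
A \emph{greedy traversal} of a run is a sequence of sets of nodes, called \emph{frontiers}.
The first frontier contains only the root.
As long as the frontier is non-empty, we pick in it a node $u$ for which $|\val(u)|$ is largest, and we \emph{expand} $u$, that is, we replace it by its children.
The nodes of a frontier are pairwise incomparable, and the last frontier is empty.

\begin{prop}\label{prop:width}
  In a greedy traversal of the canonical run, every frontier carries at most
  $W \coloneqq n\bigl(1 + 2m^2(1 + \lfloor\log_2 H\rfloor)\bigr)$
  distinct configurations.
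\end{prop}
\begin{proof}
  Consider a frontier $F$ other than the first, and let $s \ge 1$.
  Call a node $z$ \emph{large} if $|\val(z)| \ge s$, and \emph{small} otherwise.
  We claim that there is a node $w$ such that all large nodes of $F$ are proper descendants of $w$, with only large nodes strictly in between.

  If no small node has been expanded so far, take the root.
  Otherwise, let $w$ be the small node expanded last.
  When $w$ was picked, all other nodes of the frontier were small, and none of them has been expanded since.
  So every large node of $F$ is a proper descendant of $w$.
  The nodes strictly in between were expanded after $w$, hence they are large.
  This proves the claim.

  The integers $x$ with $s \le |x| < 2s$ are covered by $2m$ real intervals of length $s/m$.
  By the claim and Lemma~\ref{lem:exchange}, for each state and each of these intervals, $F$ carries fewer than $m$ distinct values.
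  So $F$ carries at most $2nm^2$ distinct configurations $q(x)$ with $s \le |x| < 2s$.
  By Proposition~\ref{prop:values}, it suffices to sum this bound over the powers of two $s \le H$, and to add $n$ for the configurations with value zero.
\end{proof}

\begin{rem}
  Proposition~\ref{prop:width} counts configurations rather than nodes, so it does not bound the Strahler number of the run.
  A configuration that occurs many times is paid for only once.
  This is comparable to the finite set of configurations with which a BVASS is extended in~\cite{BLS26}, except that our set changes during the traversal.
\end{rem}

\section{Reachability in dimension one is PSPACE-complete}\label{sec:pspace}

In this section, we turn Proposition~\ref{prop:width} into an algorithm.
We begin with the lower bound, in a precise form that will be needed in Section~\ref{sec:trpda}.

\begin{lem}\label{lem:qbf}
  Given a closed prenex quantified Boolean formula whose matrix is in conjunctive normal form, one can compute in logarithmic space a normal BVASS with constants in $\{-1,0,1\}$ and a state that is productive if and only if the formula is true.
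\end{lem}
\begin{proof}
  Assume that there are $k$ variables, numbered from $0$ to $k-1$, and $r$ clauses.
  Let $b \coloneqq 2^k$, and identify an assignment $(a_j)_j$ with the number $a = \sum_j a_j2^j$.
  Define sets $S_0,\ldots,S_{r+k}$ of assignments as follows.
  The set $S_0$ is $[0,b-1]$.
  Each of the first $r$ steps keeps the assignments that satisfy one more clause.
  The last $k$ steps apply the quantifiers, innermost first.
  Writing $a^j$ for $a$ with bit $j$ flipped, an existential quantifier on variable $j$ turns $S$ into $\{a \mid a \in S \text{ or } a^j \in S\}$, and a universal one turns it into $\{a \mid a \in S \text{ and } a^j \in S\}$.
  The formula is true if and only if $S_{r+k} \ne \emptyset$.

  Let $L_i \coloneqq b^{2(r+k-i)}$.
  We construct states $q_i$ that reach exactly the values $aL_i$ with $a \in S_i$.
  For $q_0$, start from $0$ and add either $0$ or $2^jL_0$ for each $j$ in turn.
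  Suppose that $q_i$ is constructed, and write $L \coloneqq L_i$ and $L' \coloneqq L_{i+1}$.

  A \emph{scan} is specified by finite sets $R_0,\ldots,R_{k-1} \subseteq \{0,1\} \times \N$ such that $\sum_j e_j < L$ whenever $(\beta_j,e_j) \in R_j$ for all $j$.
  It consists of $k$ unary steps starting from $q_i$, for $j = k-1,\ldots,0$.
  Step $j$ chooses $(\beta,e) \in R_j$, adds $e - \beta 2^jL$, and enters a fresh state with guard $[0,2^jL-1]$.
  If the scan starts with the value $aL$, then by induction the value before step $j$ is $(a \bmod 2^{j+1})L$ plus the numbers $e$ chosen so far, and the guard of step $j$ holds if and only if $\beta = a_j$.
  So the scan produces exactly the sums $\sum_j e_j$ with $(a_j,e_j) \in R_j$ for all $j$.

  The scan with $R_j = \{(0,0),(1,2^jL')\}$ for all $j$ maps $aL$ to $aL'$.
  For a clause, take one copy of this scan per literal, delete from it the pair that falsifies the literal, and let $q_{i+1}$ collect all results.
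  For an existential quantifier on variable $j$, replace $R_j$ by $\{0,1\} \times \{0,2^jL'\}$.
  For a universal quantifier on variable $j$, use a scan mapping $aL$ to $abL' + aL'$ and a scan mapping $dL$ to $(b-1-d^j)bL'$.
  Let $q_{i+1}$ add their results and the constant $-(b-1)bL'$, which gives $(a - d^j)bL' + aL'$.
  The guard $[0,bL'-1]$ on $q_{i+1}$ then enforces $a = d^j$, as required.

  Finally, normalise the guards as in Lemma~\ref{lem:normal}.
  Every constant is then a sum of a bounded number of terms $\pm 2^h$, with $h$ polynomially bounded.
  Replace these terms by states $g_h^\pm$ with rules $g_0^\pm \gets \pm 1$ and $g_{h+1}^\pm \gets g_h^\pm + g_h^\pm$, and split the long rules.
  States and rules are indexed by a bounded number of polynomially bounded integers, so the construction runs in logarithmic space.
\end{proof}

Our main theorem follows.

\begin{thm}\label{thm:main}
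  Reachability and productivity in guarded BVASS are \PSPACE-complete.
\end{thm}
\begin{proof}
  Hardness is given by Lemma~\ref{lem:qbf}.
  For the upper bound, it suffices by Lemma~\ref{lem:normal} to decide whether a configuration $c$ of a normal BVASS is reachable.
  Compute $H$ and $W$ as above, set $P \coloneqq \{c\}$, and repeat the following steps.
  \begin{itemize}
  \item If $P$ is empty, accept. If $P$ has more than $W$ elements, reject.
  \item Guess $c' \in P$, a rule, and configurations $c_1,\ldots,c_k$ with values in $[-H,H]$ from which this rule derives $c'$.
  \item Choose nondeterministically whether to remove $c'$ from $P$. Then add $c_1,\ldots,c_k$ to $P$.
  \end{itemize}
  If all elements of $P$ are reachable after an iteration, then the same was true before it.
  Hence the algorithm accepts only if $c$ is reachable.
  Conversely, if $c$ is reachable, the algorithm can follow a greedy traversal of the canonical run, keeping in $P$ the configurations of the current frontier.
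  It removes $c'$ exactly when no other node of the frontier carries $c'$.
  By Propositions~\ref{prop:values} and~\ref{prop:width}, this execution accepts.
  Both $W$ and $\log H$ are polynomial in the size of the input, so the algorithm uses polynomial space, and we conclude by Savitch's theorem.
\end{proof}

\begin{cor}
  The following problems are \PSPACE-complete:
  reachability in bounded BVASS of dimension one,
  reachability in one-dimensional BVASS with subtraction, and
  membership and non-emptiness for least solutions of the systems of equations of Example~\ref{ex:models}.
\end{cor}
\begin{proof}
  The upper bounds are special cases of Theorem~\ref{thm:main}.
  The first problem is \PSPACE-hard already without branching~\cite{FJ15}, and the second already without subtraction~\cite{FLLMS17}.
  A normal BVASS can be read as a system of equations, so Lemma~\ref{lem:qbf} gives the remaining lower bounds.
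\end{proof}

\section{Application to timed-register pushdown automata}\label{sec:trpda}

A \emph{constraint} is a Boolean combination of inequalities $x - y \le e$, where $x$ and $y$ range over $\Q$ and $e \in \Z$.
An \emph{element} consists of a label from a finite set and of $k \ge 1$ rational \emph{registers}.
A set of elements, or a relation between elements, is \emph{definable} if it is given by one constraint for each label, or each tuple of labels.
A definable set is \emph{orbit-finite} if the differences between the registers of a single element are bounded over the whole set.

A \emph{timed-register pushdown automaton} (trPDA)~\cite{CL15,CLLM17} has orbit-finite sets of states, input letters and stack symbols, definable sets of initial and final states, and three definable relations
\[ \mathrm{nop}(p,a,q), \qquad \mathrm{push}(p,a,q,\gamma), \qquad \mathrm{pop}(p,\gamma,a,q). \]
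They allow the automaton to move from $p$ to $q$ on reading $a$ while, respectively, leaving the stack alone, pushing $\gamma$, or popping $\gamma$.
Registers of different elements may be arbitrarily far apart in a transition.
The \emph{non-emptiness problem} asks whether some computation leads from an initial state to a final state, with an empty stack at both ends.
For this problem, silent moves can be treated as reading a special letter.

The next lemma is essentially the reduction of~\cite{CLLM17}.

\begin{lem}\label{lem:trpda-upper}
  Non-emptiness of trPDA reduces in exponential time to productivity in guarded BVASS.
\end{lem}
\begin{proof}
  For an element $p$ and $z \in \Z$, let $p + z$ be obtained by adding $z$ to all registers of $p$.
  Call $p$ \emph{centred} if its first register has integer part zero.
  Every element is uniquely of the form $p + z$ with $p$ centred.
  The \emph{region} of a tuple of centred elements records their labels, the integer parts of their registers, and the order between the fractional parts of all these registers.
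  If a satisfiable conjunction of difference inequalities over $k$ variables bounds a difference, then it bounds it by $k$ times the largest absolute value of a constant.
  So orbit-finiteness implies that tuples of fixed length have exponentially many regions, and these can be listed in exponential time.

  Let $R(p,q)$ hold if some computation leads from $p$ to $q$ with an empty stack at both ends.
  Like all definable relations, $R$ is invariant under the increasing bijections of $\Q$ that commute with $x \mapsto x+1$.
  Two tuples with the same region are related by such a bijection, obtained by piecewise linear interpolation.
  Hence, for centred states $p$ and $q$, the set $X_{pq} \coloneqq \{z \in \Z \mid R(p,q+z)\}$ depends only on the region of $(p,q)$.

  The relation $R$ is the least reflexive and transitive relation that contains the nop moves and is closed under matching a push with a pop.
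  Accordingly, the sets $X_{pq}$, indexed by regions, form the least solution of the following conditions, in which all elements are centred.
  \begin{enumerate}
  \item $0 \in X_{pp}$ and $X_{pr} + X_{rq} \subseteq X_{pq}$.
  \item If $\mathrm{nop}(p,a+i,q+z)$ for some $i \in \Z$, then $z \in X_{pq}$.
  \item If $z' \in X_{p'q'}$ and $\Phi(z',z)$, then $z \in X_{pq}$. Here $\Phi(z',z)$ states that, for some $y,g,i,i' \in \Z$,
  \[ \mathrm{push}(p+y,\,a+i,\,p',\,\gamma+g) \quad\text{and}\quad \mathrm{pop}(q'+z',\,\gamma+g,\,a'+i',\,q+y+z). \]
  \end{enumerate}
  Each condition depends only on the region of the at most seven centred elements that it involves.
  We build a guarded BVASS with one state of guard $\Z$ for each set $X_{pq}$.
  The conditions in (1) are already rules.

  In (2) and (3), once the region is fixed, each inequality becomes a difference inequality between the integer offsets.
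  We pass to disjunctive normal form and eliminate the quantified offsets by Fourier--Motzkin elimination.
  This is exact over $\Z$, because each eliminated variable only has coefficients $\pm 1$.
  In (2), we get a union of exponentially many intervals.
  Each of them is the set of values of an auxiliary state, which copies a state reaching all of $\Z$ and has this interval as its guard.

  In (3), eliminating $g$, $i$ and $i'$ leaves difference inequalities between $0$, $z'$, $y$ and $y+z$.
  After eliminating $y$, the relation $\Phi$ is a union of exponentially many conjunctions of bounds on $z$, $z'$, $z-z'$ and $z+z'$.
  Their constants have absolute value at most some exponential $C$.
  Split each conjunction according to the following cases: $z$ equals a given integer of $[-C,C]$; $z'$ equals a given integer of $[-C,C]$; or both lie outside $[-C,C]$ and have given signs.
  In the last case, either the bounds on $z+z'$ or those on $z-z'$ have constant truth values.
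  So each piece has the form
  \[ z' \in J_1 \ \wedge\ z - \varepsilon z' \in J_2 \ \wedge\ z \in J_3 \]
  for some intervals $J_1,J_2,J_3$ and some $\varepsilon = \pm 1$.
  It is implemented by a state $s_1$ with guard $J_1$, a state $s_2$ reaching exactly $J_2$, a state $s_3$ with guard $J_3$, and the rules $s_1 \gets X_{p'q'}$, $s_3 \gets \varepsilon s_1 + s_2$ and $X_{pq} \gets s_3$.

  Finally, add a state that collects the values of all $X_{pq}$ with $p$ initial and $q$ final.
  It is productive if and only if the trPDA is non-empty.
\end{proof}

\begin{lem}\label{lem:trpda-lower}
  Non-emptiness of trPDA is \EXPSPACE-hard, even if stack symbols have a single register.
\end{lem}
\begin{proof}
  Let $A$ be a language in \EXPSPACE.
  An exponentially padded version of $A$ is in \PSPACE, so it reduces in logarithmic space to the truth of quantified Boolean formulas~\cite{SM73}.
  Compose this reduction with Lemma~\ref{lem:qbf}, and represent the position in the padding by a binary counter.
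  We obtain a Turing machine that, on input $w$ and with work space polynomial in $|w|$, prints a normal BVASS $\BB_w$ with constants in $\{-1,0,1\}$, and a state $q_w$ that is productive if and only if $w \in A$.
  The states of $\BB_w$ have names of polynomial length.
  By rerunning this machine, one can compute $q_w$, look up the guard of a state, or nondeterministically select a rule for a state, all in polynomial space.

  The states of our trPDA have registers $x_0,x_1,\ldots,x_N$, with $N$ polynomial and $x_j - x_0 \in \{0,1\}$ for all $j$.
  They form an orbit-finite set.
  The differences $x_j - x_0$ represent a binary tape, and the label stores a control location and a head position.
  Thus polynomially many transitions, each given by a constraint of polynomial size, simulate the polynomial-space computations above without changing $x_0$.
  Adding the same constant to all registers changes $x_0$ and preserves the tape.

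  The trPDA calls $\mathtt{EVAL}(q_w)$ and accepts if this call returns.
  The recursive procedure $\mathtt{EVAL}(q)$ works as follows.
  \begin{itemize}
  \item Push a symbol whose register $y$ equals $x_0$, and whose label records the guard $I_q \in \{\N,-\N,\Z\}$ and the return location.
  \item Select a rule $q \gets a + p_1 + \cdots + p_k$ of $\BB_w$, and add $a$ to all registers of the state.
  \item Call $\mathtt{EVAL}(p_1),\ldots,\mathtt{EVAL}(p_k)$ in turn. If $k = 2$, keep the name of $p_2$ on the stack during the first call, one bit per label.
  \item Pop the symbol pushed in the first step, checking that $x_0 - y \ge 0$ if $I_q = \N$, and that $x_0 - y \le 0$ if $I_q = -\N$.
  \end{itemize}
  By induction on executions in one direction, and on runs in the other, $\mathtt{EVAL}(q)$ can return with $x_0$ increased by $z$ if and only if $q(z)$ is reachable in $\BB_w$.
  So the trPDA, which is computed from $w$ in polynomial time, is non-empty if and only if $w \in A$.
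\end{proof}

Applying Theorem~\ref{thm:main} to the output of Lemma~\ref{lem:trpda-upper} takes exponential space.
Together with Lemma~\ref{lem:trpda-lower}, this settles the complexity of the problem.

\begin{thm}
  Non-emptiness of timed-register pushdown automata is \EXPSPACE-complete.
\end{thm}

\section{Conclusion}

We have shown that, for one binary counter with interval tests, neither branching nor subtraction takes reachability beyond polynomial space.
The reason is that incomparable subruns with close values can be traded for one another, so that an extremal run exposes few distinct configurations at a time.
This determines the complexity of bounded BVASS in dimension one, of equations over sets of integers with sign tests, and of timed-register pushdown automata.

The argument relies on there being a single distance to the tests, which tells the traversal which node to expand next.
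With two bounded counters there is no such order, and reachability is indeed \EXPTIME-complete~\cite{MP19}.
Our proof does not decide whether reachability in two-dimensional BVASS without upper bounds is in \PSPACE.

\end{document}
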